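\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Lens depth does not characterize probability distributions, but its local versions do}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A depth function can serve as a multivariate substitute for the distribution function only if it determines the distribution. We settle this question for the lens depth. First, we show that the local lens, spherical and simplicial depths, observed along any sequence of localizing parameters tending to zero, determine every Borel probability measure. Second, we prove that the lens depth itself fails to do so in every dimension $p\ge2$. There are distinct distributions with continuous, positive densities and any prescribed number of finite moments whose lens depths agree at every point. They are obtained by perturbing a multivariate $t$ distribution in any one of an infinite-dimensional space of directions. Third, we deduce that two-sample comparisons based on lens depth are blind to some alternatives. The negative result rests on an index formula for the linearized lens depth on spherical harmonics of high degree.
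\end{abstract}

\section{Introduction}

Data depths order the points of $\R^p$ from the center of a distribution outward. They are used for ranking, testing, classification and clustering. Whether a given depth determines the underlying distribution is known as the \emph{characterization problem}. For the half-space depth the answer is positive for discrete distributions \cite{SR,CN} and negative in general: Nagy \cite{Nagy} found distinct stable laws, without a finite mean, that share their depth. For the simplicial depth \cite{Liu}, Laketa and Nagy \cite{LN} obtained a positive answer for atomic measures under mild conditions.

This paper concerns the lens depth of Liu and Modarres \cite{LM}. It is a $U$-statistic of order two in every dimension, and it requires only comparisons of distances \cite{KL}. Francisci, Agostinelli, Nieto-Reyes and Vidyashankar \cite{FANV} based a clustering method on its local version. They showed that, for an absolutely continuous distribution, the rescaled local depth tends to a power of the density as the localizing parameter tends to zero. Two questions remain. Does localization recover distributions that have no density? And is localization needed, or is the same information already encoded in the global depth? We are not aware of an earlier answer to either.

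We use the notation of \cite{FANV}. For $x\in\R^p$ and $\tau\in(0,\infty]$, put
\begin{align*}
Z^L_\tau(x)&=\{(x_1,x_2):\max_{i}\norm{x-x_i}\le\norm{x_1-x_2}\le\tau\},\\
Z^B_\tau(x)&=\{(x_1,x_2):\norm{2x-x_1-x_2}\le\norm{x_1-x_2}\le\tau\},\\
Z^S_\tau(x)&=\{(x_1,\dots,x_{p+1}):x\in\operatorname{conv}(x_1,\dots,x_{p+1}),\ \max_{i,j}\norm{x_i-x_j}\le\tau\}.
\end{align*}
The local lens, spherical and simplicial depths of $x$ with respect to $P$ are
\[
LGD(x,P,\tau)=P^{\otimes q}(Z^G_\tau(x)),\qquad G=L,B,S,
\]
where $q=2$ for $G=L,B$ and $q=p+1$ for $G=S$. The lens depth is $LD(x,P)=LLD(x,P,\infty)$.

We show that extreme localization identifies every distribution, and that $LD$ does not once $p\ge2$. The restriction on $p$ is necessary: on the line, a continuous distribution function $F$ has lens depth $2F(1-F)$, which determines $F$.

The counterexamples are found as follows. Since $LD$ is quadratic in $P$, the densities $f+h$ and $f-h$ have the same depth exactly when $h$ lies in the kernel of a linear operator. Far from the origin this operator is nearly invariant under dilations, and it has many decaying null solutions of high angular degree. The idea of looking for such solutions comes from the exterior problem for the Radon transform, whose null functions are classical; see \cite[Chapter I]{Hel} and \cite{Qui}. For the Radon transform these functions cannot be continued to integrable null functions on the whole space. For the lens depth we prove that the rest of the space imposes a bounded number of conditions, while the number of null solutions at infinity grows with the degree.

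Section \ref{s2} treats extreme localization. Section \ref{s3} states the main theorem and the three results on which it depends. Section \ref{s4} lists what is left open, and all proofs are collected in the appendix. We write $a\lesssim b$ if $a$ is at most a constant multiple of $b$, and $a\asymp b$ if both $a\lesssim b$ and $b\lesssim a$. The spaces $L^2$ and $H^j$ are the Lebesgue and Sobolev spaces on $\R$.

\section{Extreme localization of arbitrary distributions}\label{s2}

When $P$ is singular, its local depth need not have a limit under any fixed power scaling. It nevertheless retains all the information on $P$.

\begin{theorem}\label{thm:local}
Let $G\in\{L,B,S\}$, let $P$ and $Q$ be Borel probability measures on $\R^p$, and let $\tau_n>0$ tend to zero. If $LGD(x,P,\tau_n)=LGD(x,Q,\tau_n)$ for all $x$ and $n$, then $P=Q$.
\end{theorem}

\section{Lens depth without localization}\label{s3}

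\subsection{The main result}

Fix $p\ge2$ and an even integer $\nu\ge2$. Let $P_0$ be the spherical $t$ distribution with $\nu$ degrees of freedom. Its density is $f(y)\propto(\nu+\norm y^2)^{-(p+\nu)/2}$.

\begin{theorem}\label{thm:main}
There is an infinite-dimensional linear space $V$ of continuous functions on $\R^p$ with the following properties. Every $h\in V$ satisfies $\sup|h|/f<\infty$ and $\int h=0$. If $h\in V$ and $|h|\le f$, then the distributions $P_+$ and $P_-$ with densities $f+h$ and $f-h$ satisfy
\[
LD(x,P_+)=LD(x,P_-)\qquad\text{for all }x\in\R^p.
\]
\end{theorem}

\begin{corollary}\label{cor}
For all $p\ge2$ and $n\in\mathbb N$ there are distinct distributions $P,Q$ on $\R^p$, with continuous positive densities, such that:
\begin{itemize}
\item[(i)] their moments up to order $n$ are finite and equal;
\item[(ii)] $LD(\cdot,P)=LD(\cdot,Q)$;
\item[(iii)] $LD(X,P)$ has the same law for $X\sim P$ as for $X\sim Q$.
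\end{itemize}
\end{corollary}

For such a pair, the population depth-versus-depth plot \cite{LPS} lies on the diagonal, and the quality index of Liu and Singh \cite{LS} takes its null value. By Theorem \ref{thm:local}, the local lens depths of the same pair differ for every sufficiently small $\tau$.

\subsection{Reduction to a radial operator}

For $x\ne z$ write
\[
x=re,\quad z=\rho\theta,\quad c=\langle e,\theta\rangle,\quad \vartheta=\norm{\theta-e},\quad d=\norm{z-x},\quad u=\frac{\rho^2-r^2}{2d},
\]
where $e$ and $\theta$ are unit vectors. The set of $y$ with $(y,z)\in Z^L_\infty(x)$ is $H\setminus B$, where
\[
H=\{y:\langle y,z-x\rangle\le ud\},\qquad B=\{y:\norm{y-z}<d\}.
\]
Let $F$ be the univariate $t_\nu$ distribution function, and put
\[
k(x,z)=P_0(H\setminus B)=F(u)-k_B(x,z),\qquad k_B(x,z)=P_0(H\cap B).
\]
Since $Z^L_\infty(x)$ is symmetric in its two coordinates,
\begin{equation}\label{eq:pol}
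LD(x,P_+)-LD(x,P_-)=4\int k(x,z)h(z)\,dz .
\end{equation}

Let $Y$ be a real spherical harmonic of degree $\ell$. Let $C=C_\ell$ be the orthogonal polynomial of degree $\ell$ for the weight $w(c)=(1-c^2)^{(p-3)/2}$ on $[-1,1]$, normalized by $C(1)=1$. We parametrize radii by $r(t)=\log(1+e^t)$, which is close to $e^t$ as $t\to-\infty$ and close to $t$ as $t\to\infty$. Given $\alpha\in[\nu+1,\nu+2]$, choose a smooth positive function $m$ with $m(t)=e^{(p+1)t}$ for $t\le0$ and $m(t)=t^{-\alpha}$ for $t\ge1$. For $v\in L^2$ define
\begin{equation}\label{eq:h}
h(\rho\theta)=\frac{m(t')v(t')}{r'(t')\rho^{p-1}}\,Y(\theta),\qquad \rho=r(t').
\end{equation}
By the Funk--Hecke formula, the integral in \eqref{eq:pol} at $x=r(t)e$ is a constant multiple of $Y(e)\int K(t,t')m(t')v(t')\,dt'$, where
\[
K(t,t')=\int_{-1}^1k\big(r(t)e,r(t')\theta\big)\,C(c)w(c)\,dc .
\]
We therefore study the operator
\begin{equation}\label{eq:T}
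Tv(t)=-\frac{1}{r'(t)m(t)}\,\frac{d}{dt}\int K(t,t')m(t')v(t')\,dt' .
\end{equation}

\subsection{Behavior at infinity and the index}

Seen from a distant point, $P_0$ is close to a point mass at the origin. For a point mass, $k$ is the indicator of $\{\rho\ge r,\ c\ge r/(2\rho)\}$. The action of this kernel on powers of $\rho$ is described by
\[
\Phi(s)=\int_0^1\min(1,2c)^s\,C(c)w(c)\,dc,\qquad \re s>0 .
\]
As $|s|\to\infty$, $\Phi(s)$ tends to $J=\int_{1/2}^1Cw\,dc$.

Call $\ell$ \emph{admissible} if the angle
\[
\varphi_\ell=\frac{\ell\pi}{3}-\frac{(p-2)\pi}{12}
\]
lies in $(\pi/2,\pi)$ modulo $2\pi$. At least one residue class modulo $6$ is admissible. The first lemma will exclude real zeros of the symbol of $T$ at infinity. The second supplies null solutions there.

\begin{lemma}\label{lem:pos}
For all sufficiently large admissible $\ell$,
\begin{equation}\label{eq:pos}
\int_{1/2}^1e^{\lambda c}\,C(c)w(c)\,dc>0\qquad\text{for every }\lambda\ge0 .
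\end{equation}
In particular $J>0$.
\end{lemma}

\begin{lemma}\label{lem:zeros}
The number of zeros of $\Phi$ in $\{\re s>\nu+2\}$ tends to infinity as $\ell\to\infty$ through admissible values.
\end{lemma}

\begin{proposition}\label{prop:index}
Suppose that $\ell\ge\max(p+3,\nu+2)$, that \eqref{eq:pos} holds, and that $\Phi$ has no zero with $\re s=\alpha-1/2$. Let $N$ be the number of its zeros with $\re s>\alpha-1/2$, counted with multiplicity. Then $T:L^2\to H^{p-1}$ is a Fredholm operator of index at least $N-1$, and its kernel is contained in $H^1$.
\end{proposition}

\section{Concluding remarks}\label{s4}

In dimension two or more, the local lens depths carry strictly more information than the lens depth. They determine every distribution, whereas the global depth cannot separate certain pairs of densities that are arbitrarily close to a $t$ density.

Our counterexamples have polynomial tails, of arbitrarily high order, and the proof uses these tails. We have not determined whether the lens depth characterizes compactly supported distributions, nor whether the local lens depth at a single finite $\tau$ characterizes all distributions. The spherical depth behaves differently at infinity, and Theorem \ref{thm:main} does not cover it.

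\appendix
\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Write $\overline B(y,r)$ for a closed ball. All coordinates of a point of $Z^G_\tau(x)$ lie in $\overline B(x,\tau)$, so
\begin{equation}\label{eq:up}
LGD(x,P,\tau)\le P(\overline B(x,\tau))^q .
\end{equation}

For a converse we use the first selection lemma \cite{Bar}: every compactly supported probability measure on $\R^p$ has a point of simplicial depth at least $c_p>0$. (The statement for finite sets extends by weak approximation, because the simplices are closed.) If $x\in\operatorname{conv}(x_1,\dots,x_{p+1})$, then $\langle x_i-x,x_j-x\rangle\le0$ for some $i\ne j$. This says that $(x_i,x_j)\in Z^B_\infty(x)\subset Z^L_\infty(x)$. Hence the lemma also holds for $G=B,L$, with a smaller constant. Apply it to $P$ conditioned on $\overline B(y,\tau/2)$. For every $y$ and $\tau$ we obtain $x\in\overline B(y,\tau/2)$ with
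\begin{equation}\label{eq:low}
LGD(x,P,\tau)\ge c_p\,P(\overline B(y,\tau/2))^q .
\end{equation}

By \eqref{eq:up}, \eqref{eq:low} and the hypothesis, $Q(\overline B(y,\tau_n/2))\lesssim P(\overline B(y,3\tau_n/2))$ uniformly in $y$ and $n$, since \eqref{eq:low} applies to $Q$ as well. Multiply by $\tau_n^{-p}$, integrate against a nonnegative test function of $y$, and let $n\to\infty$. This gives $Q\lesssim P$. Thus $dQ=g\,dP$ with $g$ bounded.

Partitioning $\R^p$ into cubes of diameter $\tau/2$ shows that
\[
\int \frac{P(\overline B(y,2\tau))}{P(\overline B(y,\tau/2))}\,dP(y)\lesssim1
\]
uniformly in $\tau$. By Fatou's lemma, for $P$-almost every $y$ the integrand stays bounded along a subsequence of $(\tau_n)$. By the Lebesgue--Besicovitch theorem, almost every such $y$ also satisfies
\[
\int_{\overline B(y,r)}|g-g(y)|\,dP=o\big(P(\overline B(y,r))\big)\qquad\text{as }r\to0 .
\]
Fix such a $y$ and choose $x_n$ by \eqref{eq:low}. Since $Z^G_{\tau_n}(x_n)\subset\overline B(y,2\tau_n)^q$, along the subsequence we have
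\[
\big|LGD(x_n,Q,\tau_n)-g(y)^qLGD(x_n,P,\tau_n)\big|
=o\big(P(\overline B(y,2\tau_n))^q\big)=o\big(LGD(x_n,P,\tau_n)\big).
\]
The two depths are equal and positive, so $g(y)=1$.
\end{proof}

In the next two proofs, constants do not depend on $\ell$, and $\mu=(p-2)/2$. We use two classical estimates \cite[Sections 7.33 and 8.21]{Sze}. First, $|C_\ell(\cos\psi)|\lesssim(\ell\sin\psi)^{-\mu}$. Second, locally uniformly in $\psi\in(0,\pi)$,
\begin{equation}\label{eq:darboux}
C_\ell(\cos\psi)=\frac{\text{const}}{(\ell\sin\psi)^{\mu}}\Big(\cos\big((\ell+\mu)\psi-\tfrac{\mu\pi}2\big)+O(\ell^{-1})\Big),
\end{equation}
with a positive constant. At $\psi=\pi/3$ the phase equals $\varphi_\ell$. For admissible $\ell$, both $-\cos\varphi_\ell$ and $\sin\varphi_\ell$ are positive and bounded away from zero.

\begin{proof}[Proof of Lemma \ref{lem:pos}]
Let $S_1(c)=\int_c^1Cw$ and $S_2(c)=\int_c^1S_1$. Indicating the dimension by a superscript, Rodrigues' formula gives
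\[
S_1=\frac{(1-c^2)^{(p-1)/2}}{p-1}\,C^{[p+2]}_{\ell-1},\qquad
S_2=\frac{(1-c^2)^{(p+1)/2}}{p^2-1}\,C^{[p+4]}_{\ell-2}.
\]
The phase of $C^{[p+2]}_{\ell-1}$ at $\pi/3$ is $\varphi_\ell-\pi/2$. Hence $J=S_1(1/2)$ is positive and $J\asymp\ell^{-\mu-1}$. Also $\sup|S_2|\lesssim\ell^{-\mu-2}$.

For $-1\le b<1/2$ put
\[
S(b)=\int_b^{1/2}(c-b)\,Cw\,dc=S_2(b)-S_2(1/2)-J(1/2-b).
\]
We claim that $S(b)<0$. The bounds on $J$ and $S_2$ prove this when $\ell(1/2-b)$ exceeds a fixed constant. Otherwise $b=\cos(\pi/3+y/\ell)$ with $y>0$ bounded. By \eqref{eq:darboux}, $S(b)$ is then a positive multiple of
\[
\int_0^y(y-y')\cos(\varphi_\ell+y')\,dy'+o(1)y^2
=(1-\cos y)\cos\varphi_\ell-(y-\sin y)\sin\varphi_\ell+o(1)y^2 ,
\]
where $o(1)$ is uniform in $y$. The main term is at most a negative constant times $y^2$ on bounded intervals. This proves the claim.

For $g(c)=e^{\lambda c}$, Taylor's formula at $-1$ and the identity $\int_{-1}^1Cw=0$ now give
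\[
\int_{-1}^{1/2}gCw\,dc=-g(-1)J+g'(-1)S(-1)+\int_{-1}^{1/2}g''(b)S(b)\,db<0 .
\]
On the other hand, $\int_{-1}^1gCw\,dc\ge0$, by Rodrigues' formula and $\ell$ integrations by parts. Subtracting proves \eqref{eq:pos}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:zeros}]
Write $\Phi(s)=E(s)-\int_{1/2}^1gCw\,dc$, where $g(c)=(2c)^s-1$ and $E(s)=\int_0^1(2c)^sCw\,dc$. Rodrigues' formula, the beta integral and the reflection formula give
\[
E(s)=\text{const}\cdot\Gamma(s+1)\,\sin\frac{\pi(\ell-s)}2\;\frac{\Gamma((\ell-s)/2)}{\Gamma((\ell+s+p)/2)},
\]
where the constant depends only on $p$. Put
\[
\sigma=\nu+3,\qquad \delta=\frac{\sigma-1}{\sigma-1/2}\in(0,1),\qquad s_\ell=\sigma+i\ell^\delta,\qquad L=(1-\delta)\log\ell .
\]
By Stirling's formula,
\begin{equation}\label{eq:E}
|E(s_\ell)|\asymp\ell^{\delta(\sigma+1/2)-\sigma-p/2}=\ell^{\delta-\mu-2},\qquad
\frac{E'(s)}{E(s)}=-L+O(1)\quad\text{for }|s-s_\ell|\le1 .
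\end{equation}

Next, let $\mathcal L=(1-c^2)\partial_c^2-(p-1)c\,\partial_c$. Then $\mathcal LC=-\lambda_\ell C$ with $\lambda_\ell=\ell(\ell+p-2)$, and Green's identity reads
\[
\int_{1/2}^1gCw\,dc=\frac{3w(1/2)}{4\lambda_\ell}\,(gC'-g'C)(1/2)-\frac1{\lambda_\ell}\int_{1/2}^1(\mathcal Lg)\,Cw\,dc .
\]
We iterate this identity for $|s-s_\ell|\le1$. Since $g(1/2)=0$ and $g'(1/2)=2s$, the first boundary term is $-\eta s$, where
\[
\eta=\frac{3w(1/2)C(1/2)}{2\lambda_\ell},\qquad|\eta|\asymp\ell^{-\mu-2}.
\]
The identity with $g=1$ shows that $C'(1/2)\asymp\lambda_\ell J\asymp\ell^{1-\mu}$. Hence each later boundary term is $O(|\eta s|\cdot|s|/\ell)$. The integral that remains after $n$ steps is $O((|s|/\ell)^{2n})$, which is $o(|\eta s|)$ for a large fixed $n$. Therefore
\[
\Phi(s)=E(s)+\eta s\,(1+o(1))\qquad\text{uniformly for }|s-s_\ell|\le1 .
\]

By \eqref{eq:E}, every sequence of admissible degrees has a subsequence along which $E(s_\ell)/(\eta s_\ell)\to a\neq0$. Along that subsequence,
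\[
\frac{\Phi(s_\ell+\zeta/L)}{\eta s_\ell}\longrightarrow1+ae^{-\zeta}
\]
locally uniformly in $\zeta\in\mathbb C$. The limit has infinitely many zeros. Hurwitz's theorem completes the proof.
\end{proof}

From now on, $\ell$ and $\alpha$ are fixed as in Proposition \ref{prop:index}, and constants may depend on them. We put $\Delta=t'-t$, $r=r(t)$ and $\rho=r(t')$. The Fourier multiplier with symbol $g$ is denoted by $g(D)$, and $\Lambda=(1+D^2)^{(p-1)/2}$. Unmarked operator norms are taken on $L^2$.

Choose $\chi\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$. Split $K=K_0+K_1$, where
\[
K_0(t,t')=\chi(\Delta)\int_{-1}^1\big(F(u)-\tfrac12\big)\,Cw\,dc .
\]
Substituting in \eqref{eq:T} gives a corresponding splitting $T=A+R$. We treat the two parts in turn.

\begin{lemma}\label{lem:A}
We have $A=\gamma(t)\Lambda^{-1}+A'$, where $A':L^2\to H^p$ is bounded. The function $\gamma$ is real, smooth and bounded away from zero. It has limits $\gamma_\pm$ at $\pm\infty$, and all its derivatives vanish at infinity. There are Fourier multipliers $A_\pm$, whose kernels are the limits of the kernel of $A$ as $t\to\pm\infty$ with $\Delta$ fixed, such that
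\[
\norm{\I(\pm t>n)(A-A_\pm)}\to0\qquad\text{as }n\to\infty .
\]
\end{lemma}

\begin{proof}
Since $\nu$ is even,
\[
F(u)-\tfrac12=\sum_{j<\nu/2}\binom{2j}{j}2^{-2j-1}X(1-X^2)^j,\qquad X=\frac u{\sqrt{\nu+u^2}} .
\]
From $d^2=(\rho-r)^2+r\rho\vartheta^2$ we obtain $X=a\omega$, where
\[
\omega=\frac{\Delta}{\sqrt{\Delta^2+b\vartheta^2}},\qquad
a=\frac{\rho+r}{\sqrt{4\nu+(\rho+r)^2}},\qquad
b=\frac{4\nu r\rho}{4\nu+(\rho+r)^2}\cdot\frac{\Delta^2}{(\rho-r)^2}.
\]
For $|\Delta|\le2$, the functions $a/r'(t)$, $b$ and $m(t')/m(t)$ are smooth in $(t,\Delta)$ and bounded away from zero. They converge, with all derivatives, to functions of $\Delta$ alone as $t\to\pm\infty$.

It follows that $\chi(\Delta)(F(u)-\frac12)/r'(t)$ is a smooth function of $t$ and of polar coordinates about the point $(\Delta,\theta)=(0,e)$ of $\R\times S^{p-1}$. It has the same uniformity and convergence properties. A compactly supported function on $\R^p$ that is smooth in polar coordinates has a Fourier transform that is a classical symbol of order $-p$. The principal part of this symbol is the transform of the leading homogeneous term. Integration in $\theta$ amounts to evaluating the transform at $(\xi,0)$. After the differentiation in \eqref{eq:T}, we conclude that $A$ is a pseudodifferential operator with symbol in $S^{1-p}_{1,0}$, and that this symbol converges with all derivatives as $t\to\pm\infty$. The assertions on $A'$ and $A_\pm$ follow from the Sobolev bounds for such operators \cite[Section 18.1]{Hor}.

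It remains to examine the principal symbol. In the leading term, $a$ and $b$ are frozen at $\Delta=0$, and $\vartheta$ is the norm of a variable in $\R^{p-1}$. For $b=1$, the function $\omega$ is the $\Delta$-derivative of the Euclidean norm of $\R^p$. Its transform at $(\xi,0)$ is therefore a nonzero real multiple of $i\xi|\xi|^{-p-1}$. For general $b$ this is multiplied by $b^{-(p-1)/2}$. Now $\omega(1-\omega^2)^j$ is a positive multiple of $(-\partial_b)^j\omega$, and $b^{-(p-1)/2}$ is completely monotone. So the transforms of all the functions $\omega(1-\omega^2)^j$ have the same sign.

Because $1-X^2=(1-a^2)+a^2(1-\omega^2)$, the leading term is a nonnegative combination of these functions. The coefficient of $\omega$ is at least $a/2$, and $a\asymp r'(t)$. Hence the principal symbol of $A$ is $\gamma(t)|\xi|^{1-p}$, with $\gamma$ real and bounded away from zero.
\end{proof}

To estimate $R$ we need derivative bounds away from the diagonal. In the next lemma, $\partial^j$ is any derivative of order $j\ge1$ in $(x,z)$.

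\begin{lemma}\label{lem:sim}
Let $U$ be a Boolean combination of $H$ and $B$. If $d\gtrsim1+r+\rho$, then
\[
|\partial^jP_0(U)|\lesssim(1+\dist(0,\partial U))^{-\nu}.
\]
If moreover $\dist(0,U)\gtrsim d$, then $|\partial^jP_0(U)|\lesssim d^{-\nu-j}$.
\end{lemma}

\begin{proof}
For pairs $(x',z')$ near $(x,z)$, the set $U(x',z')$ is the image of $U=U(x,z)$ under a similarity $\Psi$ that depends smoothly on the pair. We can choose $\Psi$ so that, at $(x,z)$,
\[
\Psi=\mathrm{id},\qquad|\partial^j\Psi(y)|\lesssim d^{1-j}(1+\norm y/d),\qquad|\partial^j\det\Psi'|\lesssim d^{-j}.
\]
Thus $\partial^jP_0(U)=\int_Uf_j$, where $f_j=\partial^j(f\circ\Psi\cdot\det\Psi')$. The derivatives of $f$ of order $i$ are $O((1+\norm y)^{-p-\nu-i})$. Hence $|f_j(y)|\lesssim(1+\norm y)^{-p-\nu}$ everywhere, and $|f_j(y)|\lesssim d^{-j}\norm y^{-p-\nu}$ for $\norm y\gtrsim d$. The latter bound gives the second assertion. Since $\int_{\R^p}f_j=0$, we may integrate over whichever of $U$ and its complement avoids the origin. This gives the first assertion.
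\end{proof}

For $\lambda\ge1$ put $\phi(\lambda)=(2\lambda)^{-1}(Cw)(1/(2\lambda))$, and define
\[
Mv(t)=\I(t\ge1)\,\frac1t\int_t^\infty\phi(t'/t)\,(t/t')^\alpha\,v(t')\,dt' .
\]
We shall use Young's inequality, and the Hardy-type inequality which states that a kernel $t^{-1}\psi(t'/t)$ on $(0,\infty)^2$ has norm at most $\int|\psi(\lambda)|\lambda^{-1/2}d\lambda$.

\begin{lemma}\label{lem:R}
The operator $R:L^2\to H^p$ is bounded. There are convolution operators $R_\pm:L^2\to H^p$ such that, as $n\to\infty$,
\[
\norm{\I(t<-n)(R-R_-)}\to0,\qquad\norm{\I(t>n)(R-R_+-M)}\to0 .
\]
The operators $T_\pm=A_\pm+R_\pm$ are obtained from \eqref{eq:T} as follows. For $T_-$, replace $r(t)$ by $e^t$, $m(t)$ by $e^{(p+1)t}$, and $k$ by $F'(0)u$. For $T_+$, replace $r'$ and $m$ by $1$, and $K$ by $\int_{1/2}^1F(\Delta/\vartheta)\,Cw\,dc$.
\end{lemma}

\begin{proof}
\emph{Step 1: bounds.} For $1\le j\le p+1$ let $R_j(t,t')=m(t')|\partial_t^jK_1|/(r'(t)m(t))$. We show that
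\begin{equation}\label{eq:Rj}
R_j\lesssim(1+|\Delta|)^{-\nu}+\big|\log|\Delta|\big|\,\I(|\Delta|\le1)+\frac1t\Big(\frac t{t'}\Big)^\alpha\I(t\ge1,\ t'\ge t/2)+R_*,
\end{equation}
with $R_*\in L^2(\R^2)$. The logarithmic derivative of $r'm$ is bounded together with its derivatives, so \eqref{eq:Rj} implies that $R:L^2\to H^p$ is bounded.

We use two observations. First, $C$ annihilates the Taylor polynomial of $k$ of degree $\ell-1$ in $x$ about $x=0$, because that polynomial has degree less than $\ell$ in $c$. The same is true with $z$ in place of $x$. Second, $k_B=d^p\int_{U_0}f(x+d\,Oy)\,dy$, where $U_0$ is a fixed bounded set and $O$ is a rotation depending, locally smoothly, on $(z-x)/d$. Consequently,
\begin{equation}\label{eq:kB}
\begin{aligned}
|\partial^jk_B|&\lesssim d^{p-j}&&\text{if }r+\rho\lesssim1,\\
|\partial^jk_B|&\lesssim r^{-\nu-p}d^{p-j}&&\text{if }r\ge1\text{ and }d\le r/4 .
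\end{aligned}
\end{equation}
We distinguish five regions. In (a)--(c) we assume $r\le100$, so that $r\asymp r'(t)\asymp e^t$. In (d) and (e) we assume $r>100$.

(a) Let $1/10\le\rho/r\le10$. Here $\Delta$ is bounded and $d\gtrsim r(|\Delta|+\vartheta)$. The $t$-derivatives of $(1-\chi)(F(u)-\frac12)$ are $O(r)$. By \eqref{eq:kB}, those of $k_B$ of order at most $p+1$ are $O(r^p/(|\Delta|+\vartheta))$. Integration in $\theta$ gives $R_j\lesssim1+|\log|\Delta||$.

(b) Let $\rho\ge10r$. By homogeneity of $u$, \eqref{eq:kB} and Lemma \ref{lem:sim}, we have $|\partial_x^ik|\lesssim\min(\rho,1)^{1-i}$ for $i\ge1$. Subtracting the Taylor polynomial in $x$ gives $|\partial_t^jK|\lesssim r^\ell\min(\rho,1)^{1-\ell}$. Since $\ell\ge p+3$, it follows that $R_j\lesssim e^{-|\Delta|}$ if $\rho\le1$, and $R_j\lesssim e^tm(t')$ if $\rho>1$. The last bound is square integrable on this region.

(c) Let $\rho\le r/10$. Then $|\partial^ik|\lesssim r^{1-i}$. Subtracting the Taylor polynomial in $z$ gives $|\partial_t^jK|\lesssim\rho^\ell r^{1-\ell}$, so $R_j\lesssim e^{-|\Delta|}$.

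(d) Let $\rho\le3r/4$. We always have $|u|\ge|\rho-r|/2$, so here $\dist(0,H)\ge r/8$. Lemma \ref{lem:sim} and Taylor's formula in $z$ give $|\partial_t^jK|\lesssim(\rho/r)^\ell r^{-\nu-1}$. Since $\ell\ge\alpha$, we get $R_j\lesssim t^{-\nu-1}\min(1,e^{t'})$. This is square integrable on the region.

(e) Let $\rho>3r/4$. For those $\theta$ with $d\ge r/4$, Lemma \ref{lem:sim} gives
\[
|\partial_t^jk|\lesssim(1+|\Delta|)^{-\nu}+(1+|\rho-d|)^{-\nu},
\]
and the derivatives of $\chi\cdot(F(u)-\frac12)$ are bounded. As a function of $c$, the quantity $\rho-d$ vanishes at $c=r/(2\rho)\in(0,2/3)$, and its derivative is $r\rho/d\gtrsim r$. So the last term has integral $O(1/r)$ against $w\,dc$. For those $\theta$ with $d<r/4$, we bound $k_B$ by \eqref{eq:kB}, using $d\gtrsim|\Delta|+\vartheta$. For such $\theta$ and $|\Delta|\ge1$, we have $|\partial_t^ju|\lesssim|u|$, and hence $|\partial_t^jF(u)|\lesssim|u|^{-\nu}\lesssim|\Delta|^{-\nu}$. These estimates give the first three terms of \eqref{eq:Rj}.

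\emph{Step 2: pointwise limits.} Fix $\Delta\ne0$. As $t\to-\infty$, we have $k-\frac12=F'(0)u+O(r^2)$, and the same holds after one $t$-derivative. This identifies the limit $R_-(\Delta)$ of the kernel of $R$.

As $t\to\infty$, we have $u\to\Delta/\vartheta$. If $c>1/2$, the origin lies outside $B$, and if $c<1/2$, it lies inside $B$. In both cases its distance from $\partial B$ is of order $r$. By Lemma \ref{lem:sim}, $k\to F(\Delta/\vartheta)\I(c>1/2)$ together with its $t$-derivative. Dominated convergence identifies the limit $R_+(\Delta)$, and $|R_+(\Delta)|\lesssim(1+|\Delta|)^{-\nu}$.

Now let $t\to\infty$ with $t'/t=\lambda\ne1$ fixed. If $\lambda<1$, then $\dist(0,H)\gtrsim r$, and Lemma \ref{lem:sim} gives $tR(t,t')\to0$. If $\lambda>1$, the same lemma allows us to replace $k$ by $1-P_0(B)$. Let $\pi_z$ be the density of $\norm{y-z}$ under $P_0$. We have $\partial_rd=(r-\rho c)/d$ and $\partial_cd=-r\rho/d$. Changing variables from $c$ to $d$ therefore gives
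\[
-r\,\partial_rK=\int\pi_z(d)\,\frac{r-\rho c}{\rho}\,(Cw)(c)\,\mathrm{d}d+o(1)\longrightarrow\phi(\lambda).
\]
Indeed, $\pi_z$ concentrates where $d/\rho\to1$, that is, where $c\to1/(2\lambda)$. Neighborhoods of $c=\pm1$ contribute $O(r^{1-\nu})$. Thus
\[
tR(t,\lambda t)\longrightarrow\phi(\lambda)\lambda^{-\alpha}\,\I(\lambda>1).
\]

\emph{Step 3: convergence in norm.} The part of the kernel dominated by $R_*$ has Hilbert--Schmidt norm tending to zero on $\{|t|>n\}$. At $-\infty$, the assertion follows from \eqref{eq:Rj}, dominated convergence in $\Delta$, and Young's inequality.

At $+\infty$, fix a large $L$ and a small $\epsilon$. On $\{|\Delta|\le L\}$ the same argument applies, and the kernel of $M$ is $O(1/t)$. On $\{L<|\Delta|\le\epsilon t\}$, Schur's test bounds the norms of all three operators by $O(L^{1-\nu}+\epsilon)$. On $\{|\Delta|>\epsilon t\}$, the norm of $R_+$ tends to zero. So does the norm of $R-M$, by dominated convergence in $\lambda$ and the Hardy-type inequality. Letting $n\to\infty$, and then $L\to\infty$ and $\epsilon\to0$, proves the assertion.

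Finally, $R_\pm$ are weak limits of translates of $R$, so they are bounded from $L^2$ to $H^p$.
\end{proof}

We also need the Wiener--Hopf index theorem \cite[Chapter 9]{BS}. Let $g$ be continuous and nowhere zero on $\R$, with $g(\pm\infty)=1$. Then the compression of $g(D)$ to a half-line is a Fredholm operator on $L^2$ of that half-line. Its index equals the winding number of $g$ up to sign, and either its kernel or its cokernel is trivial.

Two further standard facts will be used. Suppose that $g$ is continuous and vanishes at infinity, and that $b$ is bounded and has limits at $\pm\infty$. Then $b(t)$ and $g(D)$ commute modulo compact operators. If both limits of $b$ are zero, their product is compact.

\begin{proof}[Proof of Proposition \ref{prop:index}]
Let $a_\pm$ be the symbols of $\Lambda T_\pm$. By Lemmas \ref{lem:A} and \ref{lem:R}, $a_\pm(\xi)=\gamma_\pm+O(1/|\xi|)$.

\emph{Step 1: the symbol at $+\infty$.} The characteristic function $\hat F$ of the $t_\nu$ law is a mixture of the functions $e^{-\sigma^2\xi^2/2}$. By Lemma \ref{lem:R},
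\[
a_+(\xi)=(1+\xi^2)^{(p-1)/2}\int_{1/2}^1\hat F(\xi\vartheta)\,Cw\,dc .
\]
Since $\vartheta^2=2(1-c)$, condition \eqref{eq:pos} shows that $a_+>0$. Moreover $a_+$ is Lipschitz at zero, and $a_+(0)=J$.

\emph{Step 2: the symbol at $-\infty$.} We use the classical formula for Riesz potentials, which follows from Bochner's formula for the Fourier transform of $\norm z^{\lambda}Y(\theta)$. For $-\ell<\re s<\ell+1$, with the angular integration performed first,
\[
\int\frac{\rho^{s-p}\,Y(\theta)}{\norm{z-x}}\,dz=\text{const}\cdot I(s)\,r^{s-1}Y(e),\qquad
I(s)=\frac{\Gamma(\frac{\ell+s}2)\Gamma(\frac{\ell+1-s}2)}{\Gamma(\frac{\ell+p-s}2)\Gamma(\frac{\ell+p-1+s}2)} .
\]
The functional equation of $\Gamma$ gives
\[
I(s+2)-I(s)=\frac{p-1}4\,(2s+1)\,G(s),\qquad
G(s)=\frac{\Gamma(\frac{\ell+s}2)\Gamma(\frac{\ell-1-s}2)}{\Gamma(\frac{\ell+p-s}2)\Gamma(\frac{\ell+p+1+s}2)} .
\]
Since $u=(\rho^2-r^2)/(2d)$, it follows that
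\[
a_-(\xi)=-\text{const}\cdot(1+\xi^2)^{(p-1)/2}(s+1)(2s+1)\,G(s),\qquad s=p+1+i\xi .
\]
In the strip $-1/2\le\re s\le p+1$, the function $G$ has no zeros or poles, and $|s|^{p+1}G(s)\to2^{p+1}$ at infinity. On the line $\re s=-1/2$ it is positive. Its argument therefore has total increment zero along $\re s=p+1$. The two linear factors contribute $\pi$ each. So $a_-$ has no zeros, and it winds exactly once around the origin.

\emph{Step 3: factorization.} Write $\equiv$ for equality modulo compact operators on $L^2$. On $(1,\infty)$, the derivative of $Mv$ is $t^{-1}$ times a bounded operator applied to $v$. The jump of $Mv$ at $t=1$ contributes a term of rank one. Hence $D(1+D^2)^{-1/2}M$ is compact, and
\begin{equation}\label{eq:M}
g(D)M\equiv g(0)M\qquad\text{whenever $g$ is bounded and Lipschitz at }0 .
\end{equation}
Let $\mathcal S=e^{-D^2}$. Let $\chi_++\chi_-=1$ be a smooth partition of unity with $\chi_\pm=1$ for $\pm t\ge1$. Put
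\[
\mathcal E=T-\gamma\Lambda^{-1}-\sum_\pm\chi_\pm(T_\pm-\gamma_\pm\Lambda^{-1})-\mathcal SM .
\]
By Lemmas \ref{lem:A} and \ref{lem:R} and by \eqref{eq:M}, $\mathcal E:L^2\to H^p$ is bounded and $\norm{\I(|t|>n)\mathcal E}\to0$. By Rellich's theorem, $\mathcal E$ is compact on $L^2$. By interpolation, it is compact from $L^2$ to $H^{p-1}$.

Now multiply by $\Lambda$. The commutators that arise have lower order and coefficients that vanish at infinity, so they are compact. Using \eqref{eq:M} again, we obtain
\[
\Lambda T\equiv\gamma+\sum_\pm\chi_\pm\,(a_\pm-\gamma_\pm)(D)+M .
\]
Define
\[
W_\pm=1+\I(\pm t>0)\,(a_\pm/\gamma_\pm-1)(D)\,\I(\pm t>0).
\]
By \eqref{eq:M} and Step 1, $\gamma W_+M\equiv a_+(0)M=JM$. Therefore
\begin{equation}\label{eq:fact}
\Lambda T\equiv\gamma\;W_-\,W_+\,(1+M/J).
\end{equation}

\emph{Step 4: the index.} Multiplication by $\gamma$ is invertible. By Steps 1 and 2, $W_+$ is Fredholm of index $0$, and $W_-$ is Fredholm of index $\pm1$.

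The operator $1+M/J$ is the identity on $L^2(-\infty,1)$. On $L^2(1,\infty)$, the unitary substitution $v\mapsto e^{y/2}v(e^y)$ turns it into a Wiener--Hopf operator on $y>0$. Substituting $c=1/(2\lambda)$ gives
\[
J+\int_1^\infty\phi(\lambda)\lambda^{-s-1}\,d\lambda=\Phi(s),
\]
so the symbol of this operator is $\Phi(\alpha-1/2-i\xi)/J$. By the argument principle, its winding number is $\pm N$. If $N\ge1$ and $s$ is a zero with $\re s>\alpha-1/2$, then $t^{\alpha-1-s}\I(t\ge1)$ belongs to $L^2$ and lies in the kernel. The cokernel is then trivial, so the index is $+N$. It follows from \eqref{eq:fact} that $T$ is Fredholm of index at least $N-1$.

Finally, if $Tv=0$, then $\Lambda^{-1}v=-\gamma^{-1}(A'+R)v\in H^p$. Hence $v\in H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell$ be admissible and large. By Lemma \ref{lem:pos}, condition \eqref{eq:pos} holds. Since $\Phi\to J\ne0$ at infinity, $\Phi$ has finitely many zeros in $\{\re s\ge1\}$. We can therefore choose $\alpha\in[\nu+1,\nu+2]$ so that none of them has real part $\alpha-1/2$. By Lemma \ref{lem:zeros}, $N\ge2$. Proposition \ref{prop:index} then provides a nonzero $v\in H^1$ with $Tv=0$. We may take $v$ real, because $T$ has a real kernel.

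The function $t\mapsto\int K(t,t')m(t')v(t')\,dt'$ is thus constant. The kernel $K$ is bounded, $mv$ is integrable, and $K(t,t')\to0$ as $t\to\infty$ for each $t'$. Hence the constant is zero.

Define $h$ by \eqref{eq:h}, with any nonzero real harmonic $Y$ of degree $\ell$, and put $h(0)=0$. Then $\int k(x,z)h(z)\,dz=0$ for every $x\ne0$. The same holds at $x=0$, because $k(0,\cdot)$ is radial. Since $v$ is bounded and continuous, $h$ is continuous, with $|h(z)|\lesssim\norm z$ near the origin. At infinity,
\[
|h(z)|\lesssim\norm z^{1-p-\alpha}\lesssim f(z).
\]
Also $\int h=0$, because $Y$ has mean zero.

Let $V$ be the span of these functions over all large admissible $\ell$. It is infinite-dimensional, since harmonics of different degrees are orthogonal. The conclusion follows from \eqref{eq:pol}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\nu>n$. In the preceding proof, use a single degree $\ell>n$ and $Y(\theta)=\operatorname{Im}(\theta_1+i\theta_2)^\ell$. Scale $h$ so that $|h|\le f/2$, and let $P=P_+$ and $Q=P_-$. Then (ii) holds. So does (i), because $Y$ is orthogonal on the sphere to all polynomials of degree less than $\ell$.

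The reflection $\iota$ in the second coordinate changes the sign of $h$, so it maps $P$ to $Q$. Lens depth is invariant under isometries, and hence $LD(\iota x,P)=LD(x,Q)=LD(x,P)$. This proves (iii).
\end{proof}

\end{document}
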